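\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Superconductivity in an inclined field]{Concavity and Monotonicity of the Ginzburg-Landau Energy in an Inclined Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
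We study how the three-dimensional Ginzburg-Landau ground state energy depends on the angle $\nu$ between a constant applied field and a half-space, a plate or a wire. Fournais, Miqueu and Pan proved that the half-space energy is monotone in $\nu$ when the induced field is neglected and the applied field lies between the second and third critical fields. We prove that the energy is a concave function of $\cos\nu$, and that it is strictly concave and strictly monotone wherever it is non-zero. This holds for the full functional, for every Ginzburg-Landau parameter, every thickness or cross-section, and every field strength for which the energy is finite. In this generality $\cos\nu$ cannot be replaced by a higher power. Without the induced field, we show that the surface energy is concave in $\cos^3\nu$ above the second critical field, and that it remains strictly monotone below that field. We also find its leading term for a nearly perpendicular field. At the second critical field this is a sixth power law, with a coefficient given by the Abrikosov constant.
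\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ginzburg-Landau model}
In the Ginzburg-Landau (GL) theory, a superconductor occupying $\Omega\subset\R^3$ is described by an order parameter $\psi$ and a magnetic potential. The material enters through a parameter $\kappa>0$, and is of type I if $\kappa<1/\sqrt2$ and of type II if $\kappa>1/\sqrt2$. For an applied field of intensity $H$ we put $b=\kappa/H$.

When $\kappa$ is large, the second and third critical fields correspond to $b=1$ and $b=\Theta_0\approx0.59$. For $b>1$ the bulk is superconducting, while for $\Theta_0<b<1$ only a boundary layer is; see \cite{FH}. Fournais, Kachmar and Persson \cite{FKP} expressed the energy of this layer, to leading order, as the integral over $\partial\Omega$ of a half-space energy $e(b,\nu)$. Here $\nu$ is the angle between the field and the tangent plane. The physical study of the layer in an inclined field goes back to the 1960s, see for instance \cite{Ku}.

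\subsection{Objective of the paper}
The closest earlier work is that of Fournais, Miqueu and Pan. For $\Theta_0<b\le1$ they proved that $\nu\mapsto e(b,\nu)$ is non-decreasing \cite[Theorem 1.6]{FMP}. Following Correggi and Rougerie \cite{CR}, they also identified $e(b,0)$ with a one-dimensional energy $E_0^{1D}$ \cite[Theorem 1.5]{FMP}. Their proof of monotonicity adapts the rotation and dilation used for the linear problem in \cite{LP,HM}. It concerns the half-space, and the magnetic field is not allowed to respond to the supercurrent.

Our aim is to remove these restrictions and to describe the shape of the energy as a function of $\nu$. As in those papers, and as in the physics of anisotropic superconductors \cite{KC,BGL}, we use a change of variables to trade the field against an anisotropy. We choose a shear that preserves the sample. The whole functional, including the field energy, then becomes a concave polynomial in $\cos\nu$, and a reflection shows that its infimum is even. Non-linear shears give the strict inequalities and the trial state for nearly perpendicular fields.

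\subsection{The energy of a half-space, a plate and a wire}
We consider three kinds of samples:
\begin{itemize}
\item[(H)] the half-space $\Omega=\{x_1>0\}$;
\item[(P)] a plate $\Omega=\{0<x_1<d\}$;
\item[(W)] a wire $\Omega=\{(x_1,x_3)\in\omega\}$, where $\omega\subset\R^2$ is bounded, open and non-empty.
\end{itemize}
The longitudinal variable $y\in\R^k$ is $y=(x_2,x_3)$ in cases (H) and (P), and $y=x_2$ in case (W). A \emph{box} $Q\subset\R^k$ is a product of bounded open intervals, and $Q_\ell=(-\ell,\ell)^k$. We scale lengths so that the applied field has unit strength, and take
\[
\Ab_\nu=(0,0,-x_1\cos\nu+x_2\sin\nu),\qquad \Bb_\nu=\curl\Ab_\nu=(\sin\nu,\cos\nu,0).
\]
With $a$ denoting the induced potential, the GL functional is
\begin{equation}\label{GL}
\EE_\nu(\psi,a)=\int_\Omega\big(|\Pi\psi|^2+V(\psi)\big)\dd x+\lambda\int_{\R^3}|\curl a|^2\dd x,
\end{equation}
where
\[
\Pi=-i\nabla+\Ab_\nu+a,\qquad V(\psi)=-b|\psi|^2+\frac b2|\psi|^4,\qquad \lambda=\frac{\kappa^2}{b}.
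\]
We allow $\kappa=\infty$. This means that $a=0$ and that all terms containing $\lambda$ are omitted.

\begin{defn}
Let $\Sp(Q)$ be the set of pairs $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$, $a\in H^1(\R^3,\R^3)$ which have bounded support and vanish for $y\notin Q$. The energy per unit area, or per unit length, is
\begin{equation}\label{defe}
e(b,\nu)=\lim_{\ell\to\infty}\frac1{|Q_\ell|}\inf_{\Sp(Q_\ell)}\EE_\nu\in[-\infty,0].
\end{equation}
\end{defn}

The limit exists by Lemma \ref{lem:lim}. For plates and wires it is also the limit for finite samples with no boundary condition and an unrestricted stray field (Proposition \ref{prop:free}).

In case (H) with $\kappa=\infty$, a density argument shows that \eqref{defe} is the energy of \cite{FKP,FMP}. Let $\zeta(\nu)$ be the bottom of the spectrum of $(-i\nabla+\Ab_\nu)^2$ on the half-space, with Neumann condition. We recall from \cite{FKP} that $\zeta$ is an increasing bijection from $[0,\frac\pi2]$ onto $[\Theta_0,1]$, and that in this case, for $b\le1$,
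\begin{equation}\label{zero}
e(b,\nu)<0\quad\Longleftrightarrow\quad b>\zeta(\nu).
\end{equation}

We also need the bulk energy
\[
g(b)=\inf_{Q}\ \inf_{\varphi\in C_c^\infty(Q)}\frac1{|Q|}\int_Q\big(|\partial_2\varphi|^2+|(-i\partial_3+x_2)\varphi|^2+V(\varphi)\big)\dd x_2\dd x_3,
\]
where $Q$ runs over the boxes of $\R^2$. It vanishes for $b\le1$ and is negative for $b>1$. As in Lemma \ref{lem:lim}, the infimum over $Q$ is the limit along large squares. There is a constant $\beta\in[1,\infty)$, the \emph{Abrikosov constant}, such that
\begin{equation}\label{beta}
g(b)=-\frac{(b-1)^2}{2\beta}\,(1+o(1))\qquad\text{as }b\downarrow1 .
\end{equation}
See \cite{AS,FK} and \cite[Section 2]{FKP}, where $-1/(2\beta)$ is called $E_2$. The recent preprints \cite{DS,Ch}, which rely on a Gaussian minorant due to OpenAI, identify the Abrikosov constant with its value $1.1595\ldots$ for the triangular lattice. We do not use this value.

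\subsection{Statement of the results}

\begin{thm}\label{thm:main}
Let $\kappa\in(0,\infty]$ and $b>0$, and let $\Omega$ be the half-space, a plate or a wire. For the half-space assume that $b\le\min(1,\sqrt2\kappa)$. Then $e(b,\cdot)$ is finite, continuous and non-decreasing on $[0,\frac\pi2]$, and it is a concave function of $\cos\nu$. On the interval where $e(b,\nu)<0$, it is strictly increasing and is a strictly concave function of $\cos\nu$.
\end{thm}

The assumption for the half-space only excludes the case $e=-\infty$ (Remark \ref{rem:inf}). The variable $\cos\nu$ is also the best possible power.

\begin{prop}\label{prop:tube}
Let $\kappa=\infty$ and $p>1$. There are a wire and $b>0$ for which $e(b,\nu)$ is not a concave function of $\cos^p\nu$.
\end{prop}

In the setting of \cite{FMP} a stronger form of concavity holds.

\begin{thm}\label{thm:cube}
Let $\Omega$ be the half-space, $\kappa=\infty$ and $\Theta_0<b\le1$.
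\begin{enumerate}
\item The energy $e(b,\nu)$ is a concave function of $\cos^3\nu$. In particular $e(b,\nu)/\cos^3\nu$ is non-decreasing on $[0,\frac\pi2)$, and $e(b,\nu)\ge E_0^{1D}\cos^3\nu$.
\item The function $|e(b,\nu)|^{1/2}$ is convex in $\cos\nu$. If $b<1$, the exponent $\frac12$ cannot be replaced by a smaller positive one.
\end{enumerate}
\end{thm}

Part (1) gives $\partial_\nu e\ge3|e|\tan\nu$ almost everywhere. The same bound with $1$ in place of $3$, and hence strict monotonicity in this particular case, is implicit in the last computation of \cite[Section 4]{FMP}.

For $b>1$ a surface energy appears only after the bulk term is subtracted. Let $\kappa=\infty$, write $e_d$ for the energy of the plate of thickness $d$, and put
\[
\sigma_d(b,\nu)=\tfrac12\big(e_d(b,\nu)-d\,g(b)\big),\qquad \sigma(b,\nu)=\liminf_{d\to\infty}\sigma_d(b,\nu).
\]

\begin{thm}\label{thm:mixed}
If $b\le1$, then $\sigma_d(b,\nu)$ converges to the half-space energy $e(b,\nu)$ as $d\to\infty$. If $b>1$, there are $\gamma,d_0>0$, depending only on $b$, such that for $d>d_0$
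\[
-\tfrac\pi4(2+b)\le\sigma_d(b,\nu)\le\sigma_d(b,\tfrac\pi2)=0,
\]
and $\sigma_d(b,\nu)+\gamma\cos^2\nu$ is a concave non-increasing function of $\cos\nu$. The same holds for $\sigma$. In particular,
\[
\sigma(b,\nu')-\sigma(b,\nu)\ge\gamma(\cos^2\nu-\cos^2\nu'),\qquad0\le\nu\le\nu'\le\tfrac\pi2 .
\]
\end{thm}

The last result is a counterpart at $\nu=\frac\pi2$ of the formula $e(b,0)=E_0^{1D}$. Let
\[
m=\sqrt{1-b},\qquad\Lambda=\frac{\cos^2\nu}{2\sqrt2},\qquad\Phi(m,\Lambda)=\frac23(\Lambda-m)_+^2(\Lambda+2m).
\]

\begin{thm}\label{thm:perp}
Let $\Omega$ be the half-space and $\kappa=\infty$. For every $\delta\in(0,1)$ there is $\nu_\delta<\frac\pi2$ such that, for all $\nu\in[\nu_\delta,\frac\pi2]$ and $b\in[\Theta_0,1]$,
\begin{equation}\label{sand}
\Phi\big(m,(1-\delta)\Lambda\big)\le-b\beta\,e(b,\nu)\le\Phi\big(m,(1+\delta)\Lambda\big).
\end{equation}
In particular, as $\nu\to\frac\pi2$,
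\begin{equation}\label{six}
e(1,\nu)\sim-\frac{\cos^6\nu}{24\sqrt2\,\beta},\qquad 1-\zeta(\nu)\sim\frac{\cos^4\nu}8 .
\end{equation}
For every $p<6$, the function $e(b,\nu)/\cos^p\nu$ is non-decreasing on a left neighborhood of $\frac\pi2$ which does not depend on $b$. This fails for $p>6$ and $b=1$.
\end{thm}

\begin{rem}
Two questions remain open. The largest $p$ for which $e(1,\nu)/\cos^p\nu$ is non-decreasing on all of $[0,\frac\pi2)$ lies in $[3,6]$, but we do not determine it. For $b>1$ we do not prove that the lower limit defining $\sigma$ is a limit. The conclusions of Theorem \ref{thm:mixed} hold for every subsequential limit.
\end{rem}

Section \ref{sec:lim} contains preliminary estimates. Theorem \ref{thm:main} and Proposition \ref{prop:tube} are proved in Section \ref{sec:gen}, Theorems \ref{thm:cube} and \ref{thm:mixed} in Section \ref{sec:surf}, and Theorem \ref{thm:perp} in Section \ref{sec:abr}.

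\section{The thermodynamic limit}\label{sec:lim}

\begin{lem}\label{lem:lim}
For every real $\nu$ the limit \eqref{defe} exists, and
\[
e(b,\nu)=\inf_Q\ \inf_{\Sp(Q)}\frac{\EE_\nu}{|Q|}.
\]
The infimum may be restricted to $|\psi|\le1$.
\end{lem}

\begin{proof}
For a longitudinal vector $t$, the magnetic translation
\[
(\psi,a)\mapsto\big(e^{-it_2x_3\sin\nu}\psi(\cdot-t),\,a(\cdot-t)\big)
\]
preserves the energy. Energies of pairs carried by disjoint boxes add up. Since $Q_\ell$ contains $(1-o(1))|Q_\ell|/|Q|$ disjoint translates of a given $Q$, the upper limit in \eqref{defe} is at most the stated infimum. The lower limit is clearly at least this infimum. Finally, replacing $\psi$ by $\psi/\max(1,|\psi|)$ increases neither $|\Pi\psi|$ nor $V(\psi)$.
\end{proof}

We will use two elementary inequalities. Let $Z$ be a closed set, and put
\[
\chi_Z(x)=\sin\min\big(\dist(x,Z),\tfrac\pi2\big),\qquad Z'=\big\{x:\dist(x,Z)<\tfrac\pi2\big\}.
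\]
Since $\chi_Z^2+|\nabla\chi_Z|^2\le1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cut}
|\Pi(\chi_Z\psi)|^2\le|\Pi\psi|^2+\mathbf 1_{Z'}|\psi|^2 .
\end{equation}
Hence, if $|\psi|\le1$, multiplication by $\chi_Z$ raises the energy by at most $1+\frac b2$ times the volume of $Z'\cap\{\psi\ne0\}$.

Next, let $(n,n',n'')$ be an orthonormal frame and let $\varphi\in H^1(\R^3)\cap L^\infty(\R^3)$ have compact support. Computing the commutator of $n'\cdot\Pi$ and $n''\cdot\Pi$ gives the standard bound
\begin{equation}\label{comm}
\int n\cdot(\Bb_\nu+\curl a)\,|\varphi|^2\le2\|n'\cdot\Pi\varphi\|\,\|n''\cdot\Pi\varphi\|\le\|\Pi\varphi\|^2 .
\end{equation}
Here and below, $\|\cdot\|$ is an $L^2$ norm.

\begin{lem}\label{lem:half}
In case \textup{(H)}, suppose that $b\le\min(1,\sqrt2\kappa)$. For $t\ge0$ and $(\psi,a)\in\Sp(Q)$,
\[
\EE_\nu(\psi,a)\ge\int_{\{0<x_1<t\}}|\Pi\psi|^2-2\int_{\{0<x_1<t+\pi/2\}}|\psi|^2 .
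\]
In particular $e(b,\nu)\ge-\pi$.
\end{lem}

\begin{proof}
Take $Z=\{x_1\le t\}$. As $b\le1$, inequality \eqref{cut} and inequality \eqref{comm} with $n=\Bb_\nu$ give
\[
\int_{\{x_1>t\}}|\Pi\psi|^2\ge b\int_\Omega(1-|\curl a|)\chi_Z^2|\psi|^2-b\int_{\Omega\cap Z'}|\psi|^2 .
\]
As $b\le\sqrt2\kappa$, we have $b|\curl a||\psi|^2\le\lambda|\curl a|^2+\frac b2|\psi|^4$. Insert these bounds in \eqref{GL} and use $\chi_Z^2\ge1-\mathbf 1_{Z'}$.
\end{proof}

\begin{rem}\label{rem:inf}
For plates and wires $e$ is finite because $V\ge-b/2$. For the half-space, $e=-\infty$ when $b>\min(1,\sqrt2\kappa)$. To see this, it suffices to find a compactly supported pair of negative energy in the plane orthogonal to $\Bb_\nu$. One then extends it over a long distance along $\Bb_\nu$, cuts it off, and stacks translates in the $x_1$ direction. If $b>1$, such a pair exists because $g(b)<0$. If $b>\sqrt2\kappa$, take $\psi=1$ on a disc of radius $R$ and cut it off within distance $1$. Cancel the applied potential on its support, and spread the expelled flux over a much larger disc. The energy is $(\lambda-\frac b2)\pi R^2+O(R)<0$.
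\end{rem}

The next statement is not used later. It shows that the lateral conditions in $\Sp(Q)$ have no effect.

\begin{prop}\label{prop:free}
In cases \textup{(P)} and \textup{(W)}, let $\Omega_\ell=\Omega\cap\{y\in Q_\ell\}$. Let $E_\ell$ be the infimum of \eqref{GL}, with $\Omega_\ell$ in place of $\Omega$, over all $\psi\in H^1(\Omega_\ell)\cap L^\infty(\Omega_\ell)$ and $a\in\dot H^1(\R^3,\R^3)$ \textup{(}with $a=0$ if $\kappa=\infty$\textup{)}. Then $E_\ell/|Q_\ell|\to e(b,\nu)$.
\end{prop}

\begin{proof}
Only the lower bound needs proof. Take a pair of non-positive energy. We may assume that $|\psi|\le1$ and $\operatorname{div}a=0$, so that $\|\Pi\psi\|^2+\|\nabla a\|^2\le C\ell^k$. Fix $R,r\ge1$ and write $a=a'+a''$, where $a'$ contains the Fourier modes $|\xi|\le1/r$. Plancherel's theorem and the Cauchy-Schwarz inequality in $\xi_1$ give
\[
\|a''\|\le r\|\nabla a\|,\qquad\|\curl a''\|\le\|\curl a\|,\qquad\sup_{x_1}\int|\nabla a'|^2\dd x_2\dd x_3\le\frac{\|\nabla a\|^2}{r}.
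\]

Divide $\R^k$ into cubes of side $R$. Let $K_j$ be their products with a fixed interval or rectangle containing the cross-section of $\Omega$. By \eqref{cut}, we can make $\psi$ vanish on the walls between the $K_j$ and for $y\in\partial Q_\ell$, at a cost $C(\ell^k/R+\ell^{k-1})$. If $a_j$ is the mean of $a'$ on $K_j$, Poincar\'e's inequality gives
\[
\sum_j\int_{K_j}|a'-a_j|^2\le CR^2\ell^k/r .
\]
Replacing $a$ by $a''$, and $\psi$ by $e^{ia_j\cdot x}\psi$ on $K_j$, therefore costs at most $C(R/\sqrt r+R^2/r)\ell^k$.

Finally, multiply $a''$ by a compactly supported cutoff which equals $1$ on $\Omega_\ell$, vanishes for $y\notin Q_{\ell+\sqrt\ell}$, and has gradient $O(\ell^{-1/2})$. This costs $o(\ell^k)$ and produces a pair in $\Sp(Q_{\ell+\sqrt\ell})$. Apply Lemma \ref{lem:lim}, and let $\ell$, $r$ and $R$ tend to infinity in this order.
\end{proof}

\section{Ground state energy for an inclined field}\label{sec:gen}

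In this section the assumptions of Theorem \ref{thm:main} are in force, so $e$ is finite.

\subsection{Reduction to a fixed field}
For $(u,\alpha)\in\Sp(Q)$, regarded as functions of $z\in\R^3$, put
\[
D_1=-i\partial_1+\alpha_1,\quad D_2=-i\partial_2+\alpha_2,\quad D_3=-i\partial_3+z_2+\alpha_3,\quad h=\curl\alpha .
\]
For $c\in[-1,1]$ and a smooth real function $\chi=\chi(z_1)$, define
\begin{multline}\label{F}
\FF_{c,\chi}(u,\alpha)=\lambda\int_{\R^3}\Big((1-c^2)(h_1^2+h_3^2)+\big(h_2+(c+\chi')h_1\big)^2\Big)\dd z\\
+\int_\Omega\Big(|D_1u-(c+\chi')D_2u|^2+(1-c^2)|D_2u|^2+|(D_3+\chi)u|^2+V(u)\Big)\dd z,
\end{multline}
and
\[
f(c,\chi)=\inf_Q\ \inf_{\Sp(Q)}\frac{\FF_{c,\chi}}{|Q|},\qquad f(c)=f(c,0).
\]
As in Lemma \ref{lem:lim}, the functional is invariant under longitudinal magnetic translations, and we may assume $|u|\le1$.

\begin{lem}\label{lem:shear}
For $0<\nu<\pi$ and every $\chi$ we have $f(\cos\nu,\chi)=e(b,\nu)$. The function $f$ is concave and even on $[-1,1]$.
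\end{lem}

\begin{proof}
Write $c=\cos\nu$, $s=\sin\nu$, and set
\begin{equation}\label{z}
z=\big(x_1,\ sx_2-cx_1-\chi(x_1),\ x_3\big).
\end{equation}
This is a diffeomorphism of $\R^3$ which preserves $\Omega$ and has Jacobian $s$. Define $u(z)=\psi(x)$ and $\alpha\cdot\mathrm dz=a\cdot\mathrm dx$. We have
\[
\Ab_\nu\cdot\mathrm dx=(z_2+\chi)\dd z_3,\quad\partial_{x_1}=\partial_1-(c+\chi')\partial_2,\quad\partial_{x_2}=s\partial_2,\quad\partial_{x_3}=\partial_3 .
\]
It follows that
\begin{align*}
\Pi\psi&=\big(D_1u-(c+\chi')D_2u,\ sD_2u,\ (D_3+\chi)u\big),\\
\curl a&=\big(sh_1,\ h_2+(c+\chi')h_1,\ sh_3\big).
\end{align*}
Thus $\FF_{c,\chi}(u,\alpha)=s\,\EE_\nu(\psi,a)$.

Given $(\psi,a)\in\Sp(Q)$, place $j$ translates side by side in the $x_2$ direction. Their supports are bounded in $x_1$, uniformly in $j$. The image of their sum under \eqref{z} therefore belongs to $\Sp(Q')$ with $|Q'|=js|Q|+O(1)$, and its energy is $js\,\EE_\nu(\psi,a)$. Letting $j\to\infty$ gives $f(c,\chi)\le e(b,\nu)$. The inverse change of variables gives the opposite inequality in the same way.

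Expanding \eqref{F} with $\chi=0$, we find
\begin{equation}\label{poly}
\FF_{c,0}=\FF_{0,0}-2c\Big(\re\int_\Omega D_1u\,\overline{D_2u}-\lambda\int_{\R^3}h_1h_2\Big)-c^2\lambda\int_{\R^3}h_3^2 .
\end{equation}
So $f$ is an infimum of concave functions. Finally, replace $(u,\alpha)$ by the pair $\big(\bar u,(-\alpha_1,\alpha_2,-\alpha_3)\big)$ evaluated at $(z_1,-z_2,z_3)$. Up to this reflection of the argument, $(D_1u,D_2u,D_3u)$ becomes $(-\overline{D_1u},\overline{D_2u},-\overline{D_3u})$ and $h$ becomes $(h_1,-h_2,h_3)$. The only effect on \eqref{poly} is to change the sign of the linear term. Hence $f(-c)=f(c)$.
\end{proof}

\subsection{Parallel field}
The map \eqref{z} degenerates at $\nu=0$, so this angle needs a separate argument. Consider planar pairs $\psi(x_1,x_3)$, $a=(a_1,0,a_3)(x_1,x_3)$ with bounded support and the same regularity as before. Their energy is given by \eqref{GL} with $\nu=0$ and without the integration in $x_2$. In cases (H) and (P) we divide it by the length of an interval containing the $x_3$-support. Let $e^{2D}\le0$ be the infimum of the resulting quantities.

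\begin{lem}\label{lem:par}
We have $e(b,0)=e^{2D}=f(1)$, and $f$ is finite and continuous on $[-1,1]$.
\end{lem}

\begin{proof}
We claim that
\[
f(1)\ge e^{2D}\ge e(b,0)\ge\limsup_{c\uparrow1}f(c)\ge\liminf_{c\uparrow1}f(c)\ge f(1).
\]
For the first inequality, associate with $(u,\alpha)$ the planar pairs
\[
\psi_\tau=e^{i\tau x_3}u(x_1,\tau-x_1,x_3),\qquad a_\tau=(\alpha_1-\alpha_2,0,\alpha_3)(x_1,\tau-x_1,x_3).
\]
Their covariant derivatives are $e^{i\tau x_3}(D_1-D_2)u$ and $e^{i\tau x_3}D_3u$, and $\curl a_\tau=(0,h_1+h_2,0)$. So $\FF_{1,0}(u,\alpha)$ is the integral over $\tau$ of their planar energies. Apply this to the sum of $j$ adjacent translates, in the $z_2$ direction, of a pair in $\Sp(Q)$. If $l$ is the length of $Q$ in that direction, the planar pairs vanish outside a $\tau$-interval of length $jl+O(1)$. Hence $j\FF_{1,0}(u,\alpha)\ge(j|Q|+O(1))e^{2D}$, and we let $j\to\infty$.

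For the second inequality, extend a planar pair constantly to $|x_2|<\ell$ and cut it off within distance $1$ of the ends. The cost of the cutoff does not depend on $\ell$. The third inequality holds because $e(b,\cdot)$ is an infimum of continuous functions by Lemma \ref{lem:lim}, and so is upper semicontinuous. The last one follows from concavity.

This proves the identities and the continuity at $\pm1$. In the interior, a finite concave function is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $T>0$ and $L=\Omega\cap\{z_1<T\}$. In case (P) we take $T\le d$. In case (W) we translate the wire and choose $T$ so that $\Omega\subset\{0<z_1<T\}$.

\begin{lem}\label{lem:strict}
Let $|c|<1$ and $\mu,M>0$. Suppose that $f(c)$ has a minimizing sequence of boxes $Q$ and pairs $(u,\alpha)\in\Sp(Q)$ with
\begin{equation}\label{hyp}
|u|\le1,\qquad\int_L|u|^2\ge\mu|Q|,\qquad\int_L|D_3u|^2\le M|Q|.
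\end{equation}
Then
\[
f(c+\tau)+f(c-\tau)-2f(c)\le-\gamma_0\tau^2\qquad\text{whenever }|c|+|\tau|<1 .
\]
The constant $\gamma_0>0$ depends only on $\mu$, $M$, $T$, $\lambda$ and, in case \textup{(W)}, on $\omega$.
\end{lem}

\begin{proof}
{\it Step 1.} We bound $I=\int_L(|D_2u|^2+\lambda h_1^2)$ from below. Choose a smooth function $0\le\vartheta\le1$, independent of $y$ and compactly supported in the cross-section of $L$. We require that $\vartheta=1$ on this cross-section outside a set of measure $\mu/2$. Apply \eqref{comm} to $\vartheta u$, with $\nu=\frac\pi2$, $a=\alpha$ and $n=(1,0,0)$. By \eqref{hyp},
\[
\frac\mu2|Q|\le\|\vartheta u\|^2\le2\|\vartheta D_2u\|\,\|D_3(\vartheta u)\|+\|\vartheta h_1\|\,\|\vartheta u\|\le C\sqrt{I|Q|}.
\]
Hence $I\ge\gamma_1|Q|$ with $\gamma_1>0$.

{\it Step 2.} Fix a smooth $\eta$ with $-1\le\eta'\le0$ on $\R$, $\eta'=-1$ on $[0,T]$, and $\eta=0$ on $[T+1,\infty)$. For $0<\varepsilon\le1$, the quantity $\FF_{c+\tau,\tau\varepsilon\eta}(u,\alpha)$ is a quadratic polynomial in $\tau$. By \eqref{F}, the coefficient of $\tau^2$ is
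\[
X=\int_\Omega\Big((2\varepsilon\eta'+\varepsilon^2\eta'^2)|D_2u|^2+\varepsilon^2\eta^2|u|^2\Big)+\lambda\int_{\R^3}\Big((2\varepsilon\eta'+\varepsilon^2\eta'^2)h_1^2-h_3^2\Big).
\]
Since $2\varepsilon\eta'+\varepsilon^2\eta'^2\le\varepsilon\eta'\le0$ and $|u|\le1$, we have $X\le-\varepsilon I+C\varepsilon^2|Q|$. For a small fixed $\varepsilon$ this is at most $-\frac12\varepsilon\gamma_1|Q|$. By Lemma \ref{lem:shear}, $f(c\pm\tau)=f(c\pm\tau,\pm\tau\varepsilon\eta)$. Therefore
\[
f(c+\tau)+f(c-\tau)\le\frac{2\FF_{c,0}(u,\alpha)+2\tau^2X}{|Q|}\le\frac{2\FF_{c,0}(u,\alpha)}{|Q|}-\varepsilon\gamma_1\tau^2 .
\]
We conclude by passing to the limit along the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:shear} and \ref{lem:par}, $e(b,\nu)=f(\cos\nu)$ on $[0,\frac\pi2]$, where $f$ is continuous, concave and even. In particular $f$ is non-increasing on $[0,1]$.

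Let $0<c<1$ and $f(c)<0$. Take a minimizing sequence with $|u|\le1$ and $\FF_{c,0}\le\frac12f(c)|Q|$. In cases (P) and (W) choose $L=\Omega$. Then \eqref{hyp} follows from $\FF_{c,0}\ge\int_\Omega(|D_3u|^2-b|u|^2)$. In case (H), Lemma \ref{lem:half} and the change of variables \eqref{z} with $\chi=0$ give
\[
\FF_{c,0}\ge\int_{\{0<z_1<t\}}|D_3u|^2-2\int_{\{0<z_1<t+\pi/2\}}|u|^2 .
\]
Taking $t=0$ and $t=\frac\pi2$, we obtain \eqref{hyp} with $T=\frac\pi2$.

By Lemma \ref{lem:strict}, $f$ is not affine near $c$. So $f$ is strictly concave on $\{c\in[0,1]:f(c)<0\}$. Being non-increasing, it is strictly decreasing there.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tube}}
Let $\Gamma$ be a smooth Jordan curve in the $x_1x_3$-plane which encloses the area $2\pi$. For small $\delta$, let $\omega$ be the union of the parallel curves $\Gamma_t$, $|t|<\delta$, and let $S_t$ be the area enclosed by $\Gamma_t$. We write $c=\cos\nu$, $s=\sin\nu$, and use the gauge $(0,-sx_3,-cx_1)$, which does not depend on $x_2$. Note that $e+\frac b2|\omega|$ is the minimal energy per unit length for the density $|\Pi\psi|^2+\frac b2(1-|\psi|^2)^2$. We put $G_\delta(c)=\liminf_{b\to\infty}(e/|\omega|+\frac b2)$ and claim that
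\begin{equation}\label{tube}
\lim_{\delta\to0}G_\delta(c)=(1-c^2)\operatorname{Var}_\Gamma(x_3)+\frac{4\pi^2}{|\Gamma|^2}\dist(c,\Z)^2,
\end{equation}
where the variance refers to normalized arc length.

\smallskip\noindent\textbf{Upper bound.}
Take $\psi=e^{is\xi x_2}\psi_0(x_1,x_3)$, cut off at the ends of a long wire. Here $\xi$ is the mean of $x_3$ on $\Gamma$, and $|\psi_0|=1$. The flux through $\Gamma$ is $2\pi c$, so we can choose $\psi_0$ on $\Gamma$ with a tangential covariant derivative of constant modulus $2\pi\dist(c,\Z)/|\Gamma|$. Extend $\psi_0$ to $\omega$ with vanishing normal covariant derivative. This bounds $G_\delta(c)$ by the right side of \eqref{tube} plus $O(\delta)$.

\smallskip\noindent\textbf{Lower bound.}
Cut almost minimizers into segments of length $R>2$ and keep a segment of least energy. Letting $b\to\infty$ along a suitable sequence, Rellich's theorem yields $\psi\in H^1(\omega\times(0,R))$ with $|\psi|=1$ and $\|\Pi\psi\|^2\le R|\omega|G_\delta(c)$. The current $j=\re(\bar\psi\,\Pi\psi)$ satisfies $|j|=|\Pi\psi|$ and $\curl j=\Bb_\nu$.

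For almost all $x_2$ and $t$, the circulation of $j$ along $\Gamma_t$, suitably oriented, belongs to $cS_t+2\pi\Z$. By the Cauchy-Schwarz inequality,
\[
\frac1R\int(j_1^2+j_3^2)\ge\int_{-\delta}^\delta\frac{\dist(cS_t,2\pi\Z)^2}{|\Gamma_t|}\dd t .
\]
Next, let $\theta(x_2)=\min(1,x_2,R-x_2)/(R-1)$, which has integral $1$, and let $J=\int_0^R\theta j_2\dd x_2$. The equation $\curl j=\Bb_\nu$ gives $\partial_i(j_2+sx_3)=\partial_2j_i$ for $i=1,3$. Integrating by parts in $x_2$, we get
\[
\|\nabla(J+sx_3)\|_{L^2(\omega)}\le\|\theta'\|\,\|j\|=O(R^{-1/2}).
\]
By the inequalities of Jensen and Poincar\'e, as $R\to\infty$,
\[
\frac1{R-1}\int j_2^2\ge\int_\omega J^2\ge s^2\min_{\xi\in\R}\int_\omega(x_3-\xi)^2-o(1).
\]
Adding the two bounds, and letting $R\to\infty$ and then $\delta\to0$, proves \eqref{tube}.

\smallskip
Now let $\Gamma$ approach a rectangle with sides $\pi/w$ in the $x_1$ direction and $2w$ in the $x_3$ direction. Divide \eqref{tube} by $w^2$ and let $w\to0$. The limit is $1-c^2+\dist(c,\Z)^2$. On $[\frac12,1]$ this equals $2-2c$, a strictly convex function of $c^p$. Since concavity is preserved by lower limits, the energies cannot all be concave in $c^p$. \qed

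\section{The surface energy without induced field}\label{sec:surf}

From now on $\kappa=\infty$, so that $\alpha=0$.

\subsection{Proof of Theorem \ref{thm:cube}}
For $0\ne u\in\Sp(Q)$, define $K$, $M$, $N$ and $U$ by
\begin{gather*}
|Q|K=\|D_1u\|^2,\qquad|Q|M=2\re\int D_1u\,\overline{D_2u},\\
|Q|N=\|D_2u\|^2+\|D_3u\|^2-b\|u\|^2,\qquad|Q|U=\frac b2\int|u|^4 .
\end{gather*}
By \eqref{comm}, $|Q|N\ge(1-b)\|u\|^2\ge0$. Minimizing \eqref{poly} over the multiples of $u$ gives
\begin{equation}\label{sup}
|f(c)|=\sup_{Q,u}\frac{(cM-K-N)_+^2}{4U}.
\end{equation}
Thus $f(0)=0$, and $|f|^{1/2}$ is a supremum of convex functions. This is the first assertion of (2).

For $c>0$, the map $u\mapsto u(cz_1,z_2,z_3)$ is a bijection of $\Sp(Q)$. It changes $(K,M,N,U)$ into $(cK,M,N/c,U/c)$. With $r=c^3$ and $A=M-K$, formula \eqref{sup} therefore becomes
\[
|f(r^{1/3})|=\sup_{Q,u}\frac{r^{-1/3}(Ar^{2/3}-N)_+^2}{4U}.
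\]
If $A\le0$, the numerator vanishes. If $A>0$, it vanishes for $r\le(N/A)^{3/2}$, and beyond this point it equals
\[
A^2r-2ANr^{1/3}+N^2r^{-1/3}.
\]
This expression is convex and non-negative, and it vanishes at $r=(N/A)^{3/2}$. So the numerator is convex on $(0,\infty)$. Hence $f(r^{1/3})$ is concave on $(0,1]$, and on $[0,1]$ by continuity. Since $f(0)=0$, the quotient $f(r^{1/3})/r$ is non-increasing. Together with $e(b,0)=E_0^{1D}$, this proves (1).

It remains to show that the exponent $\frac12$ is optimal for $b<1$. Let $\nu_*\in(0,\frac\pi2)$ solve $\zeta(\nu_*)=b$, and put $c_*=\cos\nu_*$, $s_*=\sin\nu_*$. The Neumann operator $-\Delta+(x_2s_*-x_1c_*)^2$ on the half-plane has a ground state $\phi$ in the Schwartz class, with eigenvalue $b$ (see \cite[Section 2]{FMP}). As in \cite{FKP,FMP}, we form
\[
\psi(x)=\sum_{j\in\Z}e^{-ijs_*x_3}\phi(x_1,x_2-j).
\]
This is a non-zero bounded Neumann solution of $\Pi^2\psi=b\psi$. Its modulus is periodic in $y$ and decays rapidly in $x_1$. For a real cutoff $\theta$ we have $\|\Pi(\theta\psi)\|^2-b\|\theta\psi\|^2=\|\psi\nabla\theta\|^2$.

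Cut $\psi$ off to $\{x_1<\sqrt\ell,\ y\in Q_\ell\}$ and apply \eqref{z} with $\chi=0$. As $\ell\to\infty$, we obtain functions $u$ for which $U$ is bounded, $\|u\|^2/|Q|$ is bounded away from zero, and $K+N-c_*M\to0$. Then $N$, and hence $M$, is bounded below by a positive constant. By \eqref{sup}, $|f(c)|\ge C^{-1}(c-c_*)^2$ for $c\ge c_*$. On the other hand, $f(c_*)=0$ by \eqref{zero}. If $|f|^q$ is convex, then $|f(c)|^q\le C(c-c_*)$ on $[c_*,1]$, which forces $q\ge\frac12$. \qed

\subsection{Proof of Theorem \ref{thm:mixed}}
{\it The case $b\le1$.} Here $g(b)=0$. The inversion $x\mapsto(d,0,0)-x$ preserves the energy up to a change of gauge. Adding a half-space trial function to its image gives $\limsup e_d\le2e$.

Conversely, let $\psi\in\Sp(Q_\ell)$ be a trial function in the plate with $|\psi|\le1$. Put $\psi_1=\psi\cos\frac{\pi x_1}{2d}$ and $\psi_2=\psi\sin\frac{\pi x_1}{2d}$. Then $\psi_1$ and the image of $\psi_2$ are half-space trial functions. The localization formula and the bound $|\psi_1|^4+|\psi_2|^4\le|\psi|^4$ give
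\[
\EE_\nu(\psi,0)\ge\EE_\nu(\psi_1,0)+\EE_\nu(\psi_2,0)-\frac{\pi^2}{4d^2}\|\psi\|^2\ge\Big(2e-\frac{\pi^2}{4d}\Big)|Q_\ell| .
\]
Hence $e_d\to2e$.

\smallskip
{\it The case $b>1$.} Write $g=g(b)<0$, $C_b=\pi(1+\frac b2)$ and $f_d(\cos\nu)=e_d(b,\nu)$. We have $f_d(0)=dg$: slicing at fixed $z_1$ gives the lower bound, and functions independent of $z_1$ give the upper bound.

By Lemma \ref{lem:par}, $f_d(1)$ is the planar energy of a strip of width $d$. By \eqref{cut}, making a planar trial function vanish on both sides of the strip costs at most $C_b$ per unit length. The resulting function vanishes on the boundary of a rectangle. After a change of gauge, and a complex conjugation if necessary, the definition of $g$ applies to it. So $f_d(1)\ge dg-C_b$. By monotonicity,
\begin{equation}\label{two}
dg-C_b\le f_d(c)\le dg\qquad\text{for all }d>0,\ |c|\le1 .
\end{equation}
These are the stated bounds on $\sigma_d$.

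Let $T=d_0=(C_b+2)/|g|$, $d>T$ and $|c|<1$. Take a minimizing sequence for $f_d(c)$ with $|u|\le1$ and $\FF_{c,0}\le(dg+1)|Q|$. The part of the energy in $\{T<z_1<d\}$ is at least $f_{d-T}(c)|Q|$. By \eqref{two}, the part in $L=\{0<z_1<T\}$ is therefore at most $(Tg+C_b+1)|Q|=-|Q|$. It follows that
\[
\int_L\big(|D_3u|^2-b|u|^2\big)\le-|Q|,
\]
so \eqref{hyp} holds with $\mu=1/b$ and $M=bT$. The constant $\gamma_0$ of Lemma \ref{lem:strict} thus depends only on $b$. The continuous even function $f_d(c)+\frac12\gamma_0c^2$ is midpoint concave. It is therefore concave, and non-increasing on $[0,1]$. This proves the claim for $\sigma_d$ with $\gamma=\gamma_0/4$. The bounds, the concavity and the monotonicity all pass to the lower limit. \qed

\section{Abrikosov energy in a nearly perpendicular field}\label{sec:abr}

We now prove Theorem \ref{thm:perp}. For small $c=\cos\nu>0$, the order parameter is close to the lowest Landau level in each plane $z_1=t$. Its coupling to the higher levels produces an attractive boundary term of strength $\Lambda$.

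\subsection{Landau levels and a one-dimensional problem}
In this section, norms and scalar products are taken in the variables $(z_2,z_3)\in\R^2$. The spectrum of $D_2^2+D_3^2$ is $\{1,3,5,\dots\}$. We write $\varphi=v+w$, where $v$ is the projection of $\varphi$ on the lowest level, and put
\[
n(\varphi)=\|D_2\varphi\|^2+\|D_3\varphi\|^2-\|\varphi\|^2=n(w).
\]
For $i=2,3$, the operator $D_i$ maps the lowest level into the next one, and
\begin{equation}\label{LL}
\|D_iv\|^2=\tfrac12\|v\|^2,\qquad\|w\|^2\le\tfrac12n(\varphi),\qquad\|D_iw\|^2\le\tfrac32n(\varphi).
\end{equation}

For $\varepsilon>0$, define $\beta_\varepsilon$ by $g(1+\varepsilon)=-\varepsilon^2/(2(1+\varepsilon)\beta_\varepsilon)$. By \eqref{beta}, $\beta_\varepsilon\to\beta$ as $\varepsilon\to0$. Optimizing the amplitude in the definition of $g$ gives
\begin{equation}\label{beps}
\frac1{\beta_\varepsilon}=\sup_Q\ \sup_{0\ne\varphi\in H^1_0(Q)}\frac{\big(\|\varphi\|^2-n(\varphi)/\varepsilon\big)_+^2}{|Q|\,\|\varphi\|_{L^4}^4}.
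\end{equation}

\begin{lem}\label{lem:1D}
Let $B,\Lambda'>0$, $m\ge0$ and $2\Lambda'^2\le\mu\le\infty$. The minimum of
\begin{equation}\label{1D}
\int_0^\infty\Big(\rho'^2+m^2\rho^2+\frac12\rho^2\min(B\rho^2,\mu)\Big)\dd t-\Lambda'\rho(0)^2
\end{equation}
over non-negative $\rho\in H^1(\R_+)$ equals $-\Phi(m,\Lambda')/B$. It is attained by a function with $\rho(t)\ge\rho(0)e^{-\Lambda't}$.
\end{lem}

\begin{proof}
We use the classical argument for one-dimensional transition layers. Let $q(r)=(m^2+\frac12\min(Br^2,\mu))^{1/2}$, a non-decreasing function. The integrand is at least $-2\rho'\rho\,q(\rho)$. So \eqref{1D} is at least
\[
2\int_0^{\rho(0)}r\,(q(r)-\Lambda')\dd r,
\]
with equality if $\rho'=-\rho\,q(\rho)$. If $\Lambda'\le m$, the minimum is attained at $\rho=0$. Otherwise the best initial value satisfies $q(\rho(0))=\Lambda'$, that is, $B\rho(0)^2=2(\Lambda'^2-m^2)\le\mu$. The corresponding solution of $\rho'=-\rho\,q(\rho)$ belongs to $H^1(\R_+)$ and satisfies $\rho'\ge-\Lambda'\rho$. Taking $q$ as the variable of integration, its energy is
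\[
\frac4B\int_m^{\Lambda'}q\,(q-\Lambda')\dd q=-\frac{2}{3B}(\Lambda'-m)^2(\Lambda'+2m).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:perp}}
\textbf{Upper bound on the energy.}
Let $\varepsilon_j\to0$, and choose almost optimal functions $\varphi_j\in C_c^\infty(Q^{(j)})$ in \eqref{beps} with $\|\varphi_j\|^2=|Q^{(j)}|$. Then $n(\varphi_j)\le\varepsilon_j|Q^{(j)}|$ and $\|\varphi_j\|_{L^4}^4\le(\beta+o(1))|Q^{(j)}|$. By \eqref{LL}, for $i=2,3$,
\[
\|D_i\varphi_j\|^2=\big(\tfrac12+o(1)\big)|Q^{(j)}|,\qquad\langle\varphi_j,D_i\varphi_j\rangle=o(|Q^{(j)}|).
\]
Insert $u=\rho(z_1)\varphi_j(z_2,z_3)$ in \eqref{F}, with $\rho$ real and of bounded support. The mixed term in $D_1u$ and $D_2u$ vanishes, because $\langle\varphi_j,D_2\varphi_j\rangle$ is real. Letting $j\to\infty$ and using Lemma \ref{lem:shear}, we obtain
\begin{equation}\label{up}
f(c)\le\int_0^\infty\Big(\rho'^2+(m^2+W)\rho^2+\frac{b\beta}2\rho^4\Big)\dd t,\qquad W=c\chi'+\tfrac12\chi'^2+\chi^2 .
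\end{equation}
Choose $\chi(t)=\frac c{\sqrt2}e^{-\sqrt2t}$. Then
\[
W=-c^2\big(e^{-\sqrt2t}-e^{-2\sqrt2t}\big)\le0,\qquad\int_0^\infty W=-\Lambda,\qquad\int_0^\infty t|W|=\frac38c^2 .
\]
By density, \eqref{up} holds for all real $\rho\in H^1(\R_+)$. Take the minimizer of Lemma \ref{lem:1D} with $B=b\beta$, $\mu=\infty$ and $\Lambda'=(1-\delta)\Lambda$. Since $\rho(t)^2\ge\rho(0)^2(1-2\Lambda t)$,
\[
\int_0^\infty W\rho^2\le-\big(1-\tfrac34c^2\big)\Lambda\rho(0)^2 .
\]
This proves the first inequality in \eqref{sand} as soon as $\frac34c^2\le\delta$.

\smallskip\noindent\textbf{Lower bound on the energy.}
Fix $0<\delta_1<\frac12$ with $(1-\delta_1)(1-2\delta_1)(1+\delta)\ge1$. Fix $\varepsilon$ with $\beta_\varepsilon\ge(1-\delta_1)\beta$. For $u\in\Sp(Q)$, write $u(t)=v(t)+w(t)$ with $t=z_1$, and put $n=n(u(t))$. Since $\langle v',D_2v\rangle=0$,
\[
\langle u',D_2u\rangle=\frac{\mathrm d}{\mathrm dt}\langle w,D_2v\rangle-\langle w,D_2v'\rangle+\langle D_2v',w\rangle+\langle w',D_2w\rangle .
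\]
Integrating and using \eqref{LL}, we find
\begin{align*}
2\Big|\int_0^\infty\langle u',D_2u\rangle\Big|
&\le\sqrt2\|v(0)\|\|w(0)\|+\int_0^\infty\big(2\sqrt2\|v'\|\|w\|+2\|w'\|\|D_2w\|\big)\\
&\le\sqrt2\|v(0)\|\|w(0)\|+2\int_0^\infty\big(\|u'\|^2+n\big).
\end{align*}
We also have
\[
\int_0^\infty\big(\|w'\|^2+n\big)\ge\int_0^\infty\big(\|w'\|^2+2\|w\|^2\big)\ge\sqrt2\|w(0)\|^2
\]
and, by completing the square,
\[
(1-2\delta_1)\sqrt2\|w(0)\|^2-\sqrt2c\|v(0)\|\|w(0)\|\ge-\frac{\Lambda\|v(0)\|^2}{1-2\delta_1}.
\]
For $2c\le\delta_1$, these three estimates and \eqref{poly} give
\begin{equation}\label{low}
\FF_{c,0}(u,0)\ge\int_0^\infty\Big((1-\delta_1)\|v'\|^2+m^2\|v\|^2+\delta_1n+\frac b2\|u\|_{L^4}^4\Big)-\frac{\Lambda\|v(0)\|^2}{1-2\delta_1}.
\end{equation}

Put $\rho=\|v\|/|Q|^{1/2}$, $\bar n=n/|Q|$ and $\theta=\min(b\beta_\varepsilon\rho^2,\delta_1\varepsilon)$. By \eqref{beps} and $\|u\|\ge\|v\|$, for almost every $t$,
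\begin{align*}
\delta_1\bar n+\frac{b\|u\|_{L^4}^4}{2|Q|}&\ge\delta_1\bar n+\frac{b\beta_\varepsilon}2\Big(\rho^2-\frac{\bar n}\varepsilon\Big)_+^2\\
&\ge\delta_1\bar n+\theta\Big(\rho^2-\frac{\bar n}\varepsilon\Big)-\frac{\theta^2}{2b\beta_\varepsilon}\ge\frac12\theta\rho^2 .
\end{align*}
Moreover $\rho'^2\le\|v'\|^2/|Q|$. By \eqref{low}, the quotient $\FF_{c,0}(u,0)/|Q|$ is thus at least $1-\delta_1$ times the functional \eqref{1D} with $B=b\beta$, $\mu=\delta_1\varepsilon$ and $\Lambda'=(1+\delta)\Lambda$. The condition $2\Lambda'^2\le\mu$ holds for small $c$, independently of $b$. Lemma \ref{lem:1D} now gives the second inequality in \eqref{sand}.

\smallskip\noindent\textbf{Consequences.}
Taking $b=1$ in \eqref{sand} gives the first formula in \eqref{six}. Comparing \eqref{sand} with \eqref{zero} gives $(1-\delta)\Lambda\le\sqrt{1-\zeta(\nu)}\le(1+\delta)\Lambda$, which is the second.

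The function $\Phi$ is homogeneous of degree $3$ and non-increasing in $m$. So $\Phi(m,r\Lambda)\le r^3\Phi(m,\Lambda)$ for $0<r\le1$. Fix $t\in(0,1)$, and take $\delta$ so small that $r=t^2(1+\delta)/(1-\delta)<1$. By \eqref{sand}, the function $Y=|f|^{1/2}$ satisfies $Y(tc)\le r^{3/2}Y(c)$ for $0<c\le\cos\nu_\delta$. Since $Y$ is convex by \eqref{sup}, for almost all such $c$,
\[
cY'(c)\ge\frac{Y(c)-Y(tc)}{1-t}\ge\frac{1-r^{3/2}}{1-t}\,Y(c).
\]
The last coefficient tends to $3$ when $\delta\to0$ and then $t\to1$. Given $p<6$, we may therefore choose $t$ and $\delta$, independently of $b$, so that it is at least $p/2$. Then $|f(c)|/c^p$ is non-decreasing on $(0,\cos\nu_\delta]$, as claimed. For $p>6$, \eqref{six} shows that $e(1,\nu)/\cos^p\nu\to-\infty$ as $\nu\to\frac\pi2$, so this function is not non-decreasing near $\frac\pi2$. \qed

\end{document}
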